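\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\pt}{\tilde p_c}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}[theorem]{Open problem}

\begin{document}

\title{Long crossings in fractal percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
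We study fractal percolation in $\IR^d$ with an arbitrary generator, a class that contains Mandelbrot percolation and $k$-fractal percolation. We prove a theorem of Russo--Seymour--Welsh type which holds in every dimension and for every subdivision number $N$, and which needs neither positive association nor symmetry. If the limit set has components larger than one point, then there is a nontrivial linear subspace $V$ such that, at large scales, the limit set follows any prescribed curve in $V$ with probability tending to one. One can take $V=\IR^d$ unless the limit set has a nondegenerate connected subset inside a hyperplane.

It follows that Mandelbrot percolation crosses arbitrarily thin tubes, in a two-dimensional space of directions, at the very point where it ceases to be totally disconnected. For the $k$-model we obtain crossings of every shape, in the plane for all $N$ and in higher dimensions for large $N$. The proof uses entropy to join connected sets at single points.
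\end{abstract}

\section{Introduction}

Fix integers $N\ge2$ and $d\ge2$, and put $J=\{0,\dots,N-1\}^d$. A \emph{generator} is a random subset $G$ of $J$, with any distribution. Cut $[0,1]^d$ into $N^d$ closed cubes of side $1/N$, labelled by $J$, and keep those whose label is in $G$. Treat each kept cube in the same way, with an independent copy of $G$, and continue. The points that survive every step form the limit set $D$. Placing independent copies of $D$ in all unit cubes of the integer grid gives a random closed set $F\subset\IR^d$.

If $G$ contains each label independently with probability $p$, this is Mandelbrot fractal percolation (MFP) \cite{Man}. If $G$ is a uniform subset of fixed size $k$, it is the \emph{$k$-model}. If $G$ is a uniform subset of random size, it is the \emph{generalized fractal percolation} (GFP) model of Broman, van de Brug, Camia, Joosten and Meester \cite{BBCJM}, which contains the other two. Position-dependent retention probabilities and deterministic generators are also allowed.

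For planar MFP, Chayes, Chayes and Durrett \cite{CCD} and Dekking and Meester \cite{DM} showed that as soon as there are components larger than one point, rectangles are crossed in the long direction and $F$ has a unique unbounded component. The passage from short crossings to long ones is a Russo--Seymour--Welsh (RSW) argument. It uses the fact that planar crossings meet, and the FKG inequality. Both are also needed in the very general RSW theorem of \cite{KST}. The first fails for $d\ge3$ and the second fails for the $k$-model. Local surgery is no obvious substitute, because changing finitely many cubes leaves the holes at all smaller scales in place.

For MFP in dimension $d\ge3$, Broman and Camia \cite{BC10} proved that shells are crossed at the threshold of total disconnectedness, and that for large $N$ the unit cube is crossed there too; see also \cite{BC08} and the survey \cite{KT}. We are not aware of earlier work that, for general $N$ and $d\ge3$, turns short crossings into crossings of long thin regions. This paper gives such a result for every generator.

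\subsection{Arbitrary generators}

We use the maximum norm on $\IR^d$ and the associated Hausdorff distance between compact sets. A \emph{continuum} is a nonempty compact connected set. It is \emph{nondegenerate} if it has more than one point. We say that a continuum $K$ is \emph{traced} if, for every $\varepsilon>0$,
\[
\lim_{t\to\infty}\IP\big(F\text{ contains a continuum at Hausdorff distance less than $\varepsilon t$ from } tK\big)=1 .
\]
For instance, if a segment is traced, then large tubes in its direction, of any fixed aspect ratio, are crossed from end to end with probability close to one.

Suppose that $F$ is not a.s.\ totally disconnected. Let $r$ be the smallest integer such that, with positive probability, $F$ contains a nondegenerate continuum lying in some affine subspace of dimension $r$. The subspace may depend on the realization. Clearly $1\le r\le d$. Our main result is the following.

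\begin{theorem}\label{thm main}
Let $N,d\ge2$ and take any generator for which $F$ is not a.s.\ totally disconnected. There is a linear subspace $V$ of dimension $r$ such that every continuum contained in a translate of $V$ is traced.

In particular, if a.s.\ no hyperplane contains a nondegenerate connected subset of $F$, then every continuum in $\IR^d$ is traced.
\end{theorem}

\begin{remark}
In this generality the subspace cannot be enlarged. The generator $\{0,\dots,N-1\}^r\times\{0\}^{d-r}$ gives $F=\IR^r\times\IZ^{d-r}$, which traces only the continua in translates of $\IR^r\times\{0\}^{d-r}$.
\end{remark}

In the plane the only obstruction is the presence of line segments.

\begin{theorem}\label{thm plane}
Let $d=2$. Suppose that $F$ is not a.s.\ totally disconnected, and that it a.s.\ contains no line segment. Then every continuum is traced, and $F$ a.s.\ has exactly one unbounded component. For GFP models, and so for the $k$-model, the assumption on segments can be dropped.
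\end{theorem}

For deterministic generators, a classification of this kind is due to Lau, Luo and Rao \cite{LLR}.

\subsection[Mandelbrot percolation and the k-model]{Mandelbrot percolation and the $k$-model}

For MFP, let $\pt=\pt(N,d)$ be the supremum of the $p$ for which $D$ is a.s.\ totally disconnected. Let $p_c(N,d)$ be the infimum of the $p$ for which $D$ joins two opposite faces of the unit cube with positive probability. Both lie in $(0,1)$. By \cite[Corollary 2.6]{BC10}, at $p=\pt$ the set $D$ has a component larger than one point with positive probability.

\begin{theorem}\label{thm MFP}
For all $N,d\ge2$ there is a two-dimensional linear subspace $V$ with the following property. Let $p\ge\pt$ and $\varepsilon>0$, and let $K\subset(0,1)^d$ be a continuum in a translate of $V$. Then with positive probability $D$ contains a continuum at Hausdorff distance less than $\varepsilon$ from $K$.

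If $r=d$ at $p=\pt$, the same holds for every continuum $K\subset(0,1)^d$. In that case $p_c(N,d)=\pt$, and the unit cube is crossed with positive probability at criticality.
\end{theorem}

Thus critical MFP crosses arbitrarily thin tubes, for every $N$ and $d$. Since $V$ meets every linear hyperplane in at least a line, it also has macroscopic components inside arbitrarily thin slabs of any orientation.

For the $k$-model with $N$ large we can rule out continua in hyperplanes at the threshold, which removes the restriction on directions.

\begin{theorem}\label{thm k}
For every $d\ge2$ there is an $N_0$ such that, for all $N\ge N_0$ and all $k$, the $k$-model is either a.s.\ totally disconnected or traces every continuum in $\IR^d$.
\end{theorem}

\begin{openproblem}
For $d\ge3$ and general $N$ we do not identify the subspace in Theorem \ref{thm MFP}. So we do not obtain long crossings parallel to the axes in that case, and we do not settle the conjecture $p_c(N,d)=\pt(N,d)$ recorded in \cite{KT}. Theorem \ref{thm MFP} reduces both to one question: is every hyperplane section of $D$ totally disconnected at $p=\pt$? We also leave open the uniqueness of the unbounded component for $d\ge3$.
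\end{openproblem}

Section \ref{sec pre} fixes notation and contains two general lemmas. Theorem \ref{thm main} is proved in Section \ref{sec main}, and the other theorems in Section \ref{sec models}.

\section{Preliminaries}\label{sec pre}

For $n\ge0$ and $z\in\IZ^d$ let $\varphi_{n,z}(x)=N^{-n}(x+z)$. The sets $\varphi_{n,z}([0,1]^d)$ are the \emph{cubes of level $n$}. A configuration $\omega$ assigns to each cube $Q$ a subset $\omega(Q)\subset J$, which lists the children of $Q$ that are \emph{selected}. The space $\Omega$ of configurations is compact. Under $\IP$ the $\omega(Q)$ are independent copies of $G$. The map $\varphi_{n,z}$ sends cubes to cubes, and $\omega\mapsto\omega\circ\varphi_{n,z}$ preserves $\IP$.

Let $F_m(\omega)$ be the set of points that lie in a nested sequence $Q_m\supset Q_{m+1}\supset\cdots$, where $Q_n$ has level $n$ and selects $Q_{n+1}$. Then $F=F_0$, and $F_m$ is obtained by skipping the first $m$ rounds of removal. The following properties are immediate, the last one by K\H{o}nig's lemma.
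\begin{itemize}
\item[(F1)] $F_m\subset F_{m+1}$, and $F_m$ does not depend on the cubes of level less than $m$.
\item[(F2)] $F_{m+n}(\omega)=\varphi_{n,z}\big(F_m(\omega\circ\varphi_{n,z})\big)$. In particular $F_m$ has the law of $N^{-m}F$.
\item[(F3)] Whether $x\in F_m$ depends only on the cubes that contain $x$.
\item[(F4)] The set $\{(x,\omega):x\in F_m(\omega)\}$ is closed.
\end{itemize}

We use three standard facts about continua; see \cite{Nad}. The continua in a compact set form a compact space. If a continuum $K$ is not contained in a closed box $B$, then each component of $K\cap B$ meets $\partial B$ (\emph{boundary bumping}). A finite union of totally disconnected compact sets is totally disconnected. By the last fact, $r$ does not change if $F$ is replaced by $D$ in its definition.

Let $\KK(\omega)$ be the closure of the family of continua that are contained in $F_m(\omega)$ for some $m$.

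\begin{lemma}\label{lem zero one}
There is a deterministic, translation invariant family $\KK$ such that $\KK(\omega)=\KK$ a.s. If $sK\in\KK$ for all $s\in[1,N]$, then $K$ is traced.
\end{lemma}

\begin{proof}
Let $\UU$ be an open set of continua. The family $\KK(\omega)$ meets $\UU$ if and only if some $F_m(\omega)$ contains a member of $\UU$. This event is Borel, by (F4) and because $\UU$ is $\sigma$-compact. By (F1) it is unaffected by changing finitely many coordinates, so it has probability $0$ or $1$. Letting $\UU$ run through a countable base shows that $\KK(\omega)$ is a.s.\ constant. By (F2), $\KK=\varphi_{n,z}(\KK)$ for all $n$ and $z$. So $\KK$ is invariant under a dense set of translations and, being closed, under all of them.

If $L\in\KK$, the probability that $F_m$ contains a continuum within $\varepsilon/2$ of $L$ increases to $1$ with $m$. The family $\{sK:1\le s\le N\}$ is covered by finitely many balls of radius $\varepsilon/2$ centred at its members. The last claim follows from (F2) on writing $t=sN^m$.
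\end{proof}

We write $H$ for Shannon entropy, $I$ for mutual information and $\Ent(\mu|\nu)$ for relative entropy. We use their standard properties \cite{Gray}: the chain rule, monotonicity under measurable maps, continuity along increasing $\sigma$-fields, and the variational formula
\begin{equation}\label{DV}
\Ent(\mu|\nu)=\sup\Big\{\int f\,d\mu : f\text{ bounded and measurable},\ \int e^f d\nu\le1\Big\}.
\end{equation}
Relative entropy is convex and lower semicontinuous. If it is finite then $\mu\ll\nu$, and if $\mu(A)=1$ then $\Ent(\mu|\nu)\ge-\log\nu(A)$.

The next lemma is a version of a classical result of Pinsker \cite{Pin}. We write $Y_a^b=(Y_a,\dots,Y_b)$, and $T$ denotes the shift on sequences.

\begin{lemma}\label{lem Pinsker}
Let $Y=(Y_n)_{n\ge0}$ be a stationary sequence in a compact metric space, and let $\rho$ be a probability measure on that space. Suppose that for some $C$ and all $n\ge1$ the law of $Y_0^{n-1}$ has relative entropy at most $Cn$ with respect to $\rho^{\otimes n}$.
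\begin{itemize}
\item[(i)] For each $n$, the conditional law of $Y_0^{n-1}$ given $Y_n^\infty$ is a.s.\ absolutely continuous with respect to $\rho^{\otimes n}$.
\item[(ii)] If $A$ is a tail set of sequences and $\tau_j=1_A(T^jY)$, then $H(\tau_0^{n-1})=o(n)$.
\end{itemize}
\end{lemma}

\begin{proof}
For a block $U$ of $j$ coordinates, let $e(U)$ be the relative entropy of its law with respect to $\rho^{\otimes j}$. Let $e(U|U')$ be the mean of the same quantity for the conditional law of $U$ given $U'$. Then $e(U|U')=e(U)+I(U;U')$. By the chain rule and stationarity,
\[
e(Y_0^n)-e(Y_0^{n-1})=e(Y_0|Y_1^n),
\]
which increases to $c:=e(Y_0|Y_1^\infty)$. Hence $e(Y_0^{n-1})/n\to c$, and $c\le C$. The chain rule also gives $e(Y_0^{n-1}|Y_n^\infty)=nc<\infty$. This proves (i), and shows that
\[
I(Y_0^{n-1};Y_n^\infty)=nc-e(Y_0^{n-1})=o(n).
\]
Given $\varepsilon>0$, choose $s$ with $H(\tau_0|Y_0^s)<\varepsilon$. Every $\tau_j$ is a function of $Y_{n+s}^\infty$, so
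\[
H(\tau_0^{n-1})\le I(Y_{n+s}^\infty;Y_0^{n+s-1})+\sum_{j<n}H(\tau_j|Y_j^{j+s})\le o(n)+\varepsilon n.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm main}}\label{sec main}

Here is the strategy. We pick a random point $X$ of a continuum in $F$ by a sequence of random choices, and zoom in on it. A continuum passes through many disjoint regions, and they cannot all be exceptional. So the configuration seen while zooming stays within bounded entropy of $\IP$, and we can pass to a stationary limit.

Next we consider the family of shapes that can be attached to $X$ inside the sets $F_m$. By Kolmogorov's zero-one law, this family is determined by arbitrarily small neighbourhoods of $X$. By an entropy argument, such information does not depend on the choices that produced $X$. So two points $X,X'$ of the same continuum have the same family. A shape available at $X$ is then available at $X'$, where it can be attached to the piece joining $X$ to $X'$. Repeating this with small pieces, we can draw curves.

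The zooming chain is a variant of Furstenberg's CP-chains \cite{Fur}. Lemma \ref{lem tail} adapts an argument of Rokhlin and Sinai \cite{RS}. The idea that entropy forces invariance under translations is familiar from measure rigidity, for example \cite{Host}.

\subsection{A stationary zoom}\label{sec zoom}

Let $\kappa=6^d$, and fix $M=N^\ell\ge2\kappa$. The value of $M$ will be chosen in Section \ref{sec conclusion}. Put
\[
B=[-2,2]^d,\qquad W=[-3,3]^d,\qquad \psi_z=\varphi_{\ell,z},
\]
and let $\Lambda$ be the set of $z\in\IZ^d$ for which $\psi_z([0,1]^d)$ meets $B$. Then $|\Lambda|\le(5M)^d$, and $\psi_z(W)\subset W$ for $z\in\Lambda$. For a word $w=z_1\cdots z_n$ over $\Lambda$, write $\psi_w=\psi_{z_1}\circ\dots\circ\psi_{z_n}$.

Let $\Omega_W$ be the space of configurations on the cubes contained in $W$, with the product measure $\IP_W$. By (F3), an element of $\Omega_W$ determines $F\cap B$. For $z\in\Lambda$, the map $\omega\mapsto\omega\circ\psi_z$ sends $\Omega_W$ to itself and preserves $\IP_W$.

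Let $\CC$ be the compact space of continua in $B$ of diameter at least $1$. A \emph{pattern} is a family $\mathbf K=(K_w)$, indexed by the finite words over $\Lambda$, in which each $K_w$ is empty or belongs to $\CC$. We require that the \emph{root} $K_\emptyset$ be nonempty and that, with $A_w=\{z:K_{wz}\ne\emptyset\}$,
\begin{itemize}
\item[(P1)] $\psi_z(K_{wz})\subset K_w$ for all $w$ and $z$;
\item[(P2)] the cubes $\psi_z([0,1]^d)$, $z\in A_w$, cover $K_w$, and each of them meets $K_w$.
\end{itemize}
These conditions are closed, the empty set being an isolated point, so the patterns form a compact space. If $K_w\neq\emptyset$, then by (P2) the set $A_w$ has at least $M$ elements and is connected when points at distance $1$ are regarded as neighbours. We call a subset of $\Lambda$ with these two properties an \emph{animal}.

Every $K\in\CC$ is the root of a pattern. Indeed, if $\psi_z([0,1]^d)$ meets $K$, then $\psi_z^{-1}(K)$ meets $[0,1]^d$ and has diameter at least $M>4$. By boundary bumping it contains a member of $\CC$, which we take as $K_z$. We then repeat the construction for each $K_z$.

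Let $\ZZ$ be the set of pairs $(\omega,\mathbf K)$ with $\omega\in\Omega_W$ and $K_\emptyset\subset F(\omega)$. It is compact by (F4). We define a Markov chain on $\ZZ$. From $(\omega,\mathbf K)$, choose $z$ uniformly in $A_\emptyset$ and move to
\[
\big(\omega\circ\psi_z,\ (K_{zw})_w\big).
\]
This pair is in $\ZZ$ by (P1), (F1) and (F2). The set $A_\emptyset$ is a locally constant function of $\mathbf K$, so the chain has the Feller property.

\begin{proposition}\label{prop stationary}
There is a constant $C_0$, depending only on $d$, such that the chain has a stationary law whose $\omega$-marginal $\mu$ satisfies $\Ent(\mu|\IP_W)\le C_0$.
\end{proposition}

\begin{proof}
Take any law on $\ZZ$. Let $\nu$ be its $\omega$-marginal, and $\nu'$ the $\omega$-marginal after one step. We claim that, for a constant $b=b(d)$,
\begin{equation}\label{contraction}
\Ent(\nu'|\IP_W)\le b+\tfrac12\big(\Ent(\nu|\IP_W)+\log2\big).
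\end{equation}
Let $f$ be bounded and measurable with $\int e^f d\IP_W\le1$. For an animal $A$ put
\[
f_A(\omega)=\frac1{|A|}\sum_{z\in A}f(\omega\circ\psi_z),\qquad\text{and let}\quad g=\max_A f_A .
\]
By the definition of the chain, $\int f\,d\nu'\le\int g\,d\nu$.

As $z$ runs through one residue class modulo $6\IZ^d$, the boxes $\psi_z(W)$ have disjoint interiors, so the configurations $\omega\circ\psi_z$ are independent under $\IP_W$. H\"older's inequality over the $\kappa$ classes gives
\[
\int \exp(|A|f_A/\kappa)\,d\IP_W\le1 .
\]
The number of animals of size $s\ge M$ is at most $c^s$ with $c=c(d)$. This follows from the usual count of connected sets through a given point, since $|\Lambda|\le(5s)^d\le5^{ds}$. Let $b=\kappa\log(2c)$. Every animal has size at least $M$, so
\[
\exp\big(M(g-b)/\kappa\big)\le1+\sum_A\exp\big(|A|(f_A-b)/\kappa\big).
\]
The right side has $\IP_W$-integral at most $1+\sum_{s\ge1}c^s(2c)^{-s}=2$. By \eqref{DV},
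\[
\frac M\kappa\Big(\int g\,d\nu-b\Big)\le\Ent(\nu|\IP_W)+\log2 .
\]
Since $M\ge2\kappa$, taking the supremum over $f$ proves \eqref{contraction}.

We now need an initial law of finite entropy. With positive probability $F$ contains a nondegenerate continuum. By (F1) and (F2), with positive probability it contains one of diameter greater than $4$ that meets $[0,1]^d$, and hence a member of $\CC$. So the projection of $\ZZ$ to $\Omega_W$ has positive measure. Condition $\IP_W$ on this projection, and choose $\mathbf K$ as a Borel function of $\omega$, which is possible because $\ZZ$ is compact.

Start the chain from this law. By \eqref{contraction}, the upper limit of the entropies of the $\omega$-marginals is at most $C_0:=2b+\log2$. Any weak limit point of the Ces\`aro averages of the laws is stationary, by the Feller property. It satisfies the bound by convexity and lower semicontinuity.
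\end{proof}

From now on $Z_n=(\omega_n,\mathbf K_n)$, $n\ge0$, is this stationary chain. Let $\xi_n\in\Lambda$ be the letter chosen at step $n$, so that $\omega_{n+1}=\omega_n\circ\psi_{\xi_n}$. We write $K_w$ for the members of $\mathbf K_0$.

\subsection{Tail events}

For $z\in\Lambda$, let $R_z$ be the set of cubes in $W$ that are not of the form $\psi_z(Q)$ with $Q\subset W$. Let $Y_n$ be the pair consisting of $\xi_n$ and the restriction of $\omega_n$ to $R_{\xi_n}$. So $Y_n$ records the $n$th letter and the part of the configuration that is dropped at that step. The sequence $Y$ is stationary. Each step lowers levels by $\ell$, so every cube is dropped eventually. Hence $Y_n^\infty$ determines $\omega_n$.

Let $\rho$ be the law of a uniform $z\in\Lambda$ together with independent copies of $G$ indexed by $R_z$. The block $Y_0^{n-1}$ is a function of $(\omega_0,\xi_0^{n-1})$. This function maps the product of $\IP_W$ and the uniform measure on $\Lambda^n$ to $\rho^{\otimes n}$. So the law of $Y_0^{n-1}$ has relative entropy at most $C_0+n\log|\Lambda|$ with respect to $\rho^{\otimes n}$, and Lemma \ref{lem Pinsker} applies to $Y$.

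\begin{lemma}\label{lem tail}
Every tail event of $Y$ coincides a.s.\ with an event determined by $Z_0$.
\end{lemma}

\begin{proof}
Let $\FF_j=\sigma(Z_0,\xi_0^{j-1})$. Let $A$ be a tail set of sequences and $\tau_j=1_A(T^jY)$. Then
\[
H(\tau_0^{n-1})\ge\sum_{j<n}I(\tau_0^{n-1};\xi_j\mid\FF_j)\ge\sum_{j<n}I(\tau_j;\xi_j\mid\FF_j)=n\,I(\tau_0;\xi_0\mid Z_0),
\]
where the equality uses the Markov property and stationarity. By Lemma \ref{lem Pinsker}(ii), $I(\tau_0;\xi_0\mid Z_0)=0$. In other words,
\begin{equation}\label{one step}
\IP(Y\in A\mid\FF_1)=\IP(Y\in A\mid\FF_0)\quad\text{a.s., for every tail set }A.
\end{equation}
For each $j$ we can write $A=T^{-j}A'$, where $A'$ is again a tail set. Applying \eqref{one step} to $A'$ and to the chain started at time $j$ gives $\IP(Y\in A\mid\FF_{j+1})=\IP(Y\in A\mid\FF_j)$. This martingale is therefore constant, and it converges to $1_A(Y)$.
\end{proof}

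\subsection{The shapes attached to a point}

Extend $\omega_0$ to a configuration $\omega\in\Omega$ by giving the cubes not contained in $W$ independent copies of $G$, independent of the chain. By Proposition \ref{prop stationary}, the law of $\omega$ is absolutely continuous with respect to the product measure. Let
\[
X=\lim_{n\to\infty}\psi_{\xi_0\cdots\xi_{n-1}}(0).
\]
By (P1), $X\in\psi_w(K_w)\subset K_\emptyset$ for every initial word $w$ of $\xi$. For $x\in\IR^d$, let $\cS(x,\omega)$ be the closure of the family
\[
\{L-x: L\text{ is a continuum and } x\in L\subset F_m(\omega)\text{ for some }m\}.
\]

\begin{lemma}\label{lem shapes}
The family $\cS(X,\omega)$ is a.s.\ equal to a function of $Z_0$.
\end{lemma}

\begin{proof}
A closed family is determined by which members of a countable base it meets. So by Lemma \ref{lem tail} it suffices to show that, for each open set $\UU$ of continua, the event $E=\{\cS(X,\omega)\cap\UU\ne\emptyset\}$ coincides a.s.\ with a tail event of $Y$. This event is measurable for the same reason as in Lemma \ref{lem zero one}.

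Fix $n$, and let $w=\xi_0\cdots\xi_{n-1}$. Put $X_n=\psi_w^{-1}(X)$ and $\omega^{(n)}=\omega\circ\psi_w$. By (F1) and (F2),
\begin{equation}\label{scaling}
\cS(X,\omega)=M^{-n}\,\cS(X_n,\omega^{(n)}).
\end{equation}
The point $X_n$ is a function of $Y_n^\infty$. So is the restriction of $\omega^{(n)}$ to the cubes in $W$, which is $\omega_n$. Let $\zeta$ be the restriction of $\omega^{(n)}$ to all other cubes.

The configuration $\zeta$ is a function of $Y_0^{n-1}$ and of the coordinates of $\omega$ outside $W$. If $Y_0^{n-1}$ had law $\rho^{\otimes n}$, the coordinates of $\zeta$ would be independent copies of $G$. By Lemma \ref{lem Pinsker}(i), the conditional law of $\zeta$ given $Y_n^\infty$ is therefore a.s.\ absolutely continuous with respect to the product measure.

For fixed $Y_n^\infty$, the right side of \eqref{scaling} is unaffected by changing finitely many coordinates of $\zeta$, by (F1). By Kolmogorov's zero-one law, the set of $\zeta$ for which it meets $\UU$ has product measure $u_n(Y_n^\infty)\in\{0,1\}$. By absolute continuity, $1_E=u_n(Y_n^\infty)$ a.s. This holds for every $n$, so $1_E=\limsup_n u_n(Y_n^\infty)$ a.s.
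\end{proof}

\subsection{Conclusion of the proof}\label{sec conclusion}

\begin{proof}[Proof of Theorem \ref{thm main}]
We first choose $M$. Call a set \emph{$\delta$-flat} if all its points are within distance $\delta$ of one affine subspace of dimension $r-1$. Let $\HH_\delta\subset\Omega_W$ be the event that $F$ contains a $\delta$-flat member of $\CC$. By compactness these events are closed and decrease to $\HH_0$ as $\delta\downarrow0$. By the definition of $r$, $\IP_W(\HH_0)=0$. Since $C_0$ does not depend on $M$, we can take $M$ so large that
\[
\IP_W(\HH_{4/M})<e^{-C_0}.
\]
Then $\mu(\HH_{4/M})<1$ by Proposition \ref{prop stationary}. By stationarity, with positive probability $\omega_n\notin\HH_{4/M}$ for infinitely many $n$. For such $n$ the root of $\mathbf K_n$ is not $4/M$-flat.

By this, Lemmas \ref{lem zero one} and \ref{lem shapes}, and Fubini's theorem, we can fix one realization of $(Z_0,\omega)$ with the following properties.
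\begin{itemize}
\item[(a)] $\KK(\omega)=\KK$.
\item[(b)] There is a family $\cS$ such that $\cS(X,\omega)=\cS$ for almost every $\xi$, under its conditional law given $Z_0$.
\item[(c)] There are arbitrarily long words $w$ for which $K_w$ is nonempty and not $4/M$-flat.
\end{itemize}
The rest of the proof is deterministic.

Call $x$ a \emph{$w$-point} if $\cS(x,\omega)=\cS$ and $x$ is the value of $X$ for some possible sequence $\xi$ that begins with $w$. Every $w$-point lies in $\psi_w(K_w)$, which is a continuum in $F(\omega)$. If $K_w\ne\emptyset$, then $\xi$ begins with $w$ with positive conditional probability, so $w$-points exist by (b). In particular $\{0\}\in\cS$. Also $\cS\subset\KK$, by (a) and the translation invariance of $\KK$.

A \emph{step of order $n$} is a pair
\[
(\Gamma,\Delta)=\big(\psi_w(K_w)-x,\ x'-x\big),
\]
where $w$ has length $n$ and $x,x'$ are $w$-points. The continuum $\Gamma$ contains $0$ and $\Delta$, and has diameter at most $4M^{-n}$. Steps can be attached to shapes:
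\begin{equation}\label{glue}
L\in\cS\quad\Longrightarrow\quad\Gamma\cup(L+\Delta)\in\cS .
\end{equation}
Indeed, since $\cS=\cS(x',\omega)$, we have $L=\lim_i(L_i-x')$ for continua $L_i$ with $x'\in L_i\subset F_{m_i}(\omega)$. The set $\psi_w(K_w)\cup L_i$ is a continuum in $F_{m_i}(\omega)$ that contains $x$. Subtracting $x$ and letting $i\to\infty$ gives $\Gamma\cup(L+\Delta)\in\cS(x,\omega)=\cS$.

Starting from $\{0\}$ and using \eqref{glue} repeatedly, we find that for any steps $(\Gamma_i,\Delta_i)$, $1\le i\le s$, with repetitions allowed,
\begin{equation}\label{chain}
\bigcup_{i=1}^s\big(\Gamma_i+\Delta_1+\dots+\Delta_{i-1}\big)\in\cS .
\end{equation}

Let $U$ be the set of limits of the directions $\Delta/|\Delta|$, along sequences of steps with $\Delta\neq0$ whose orders tend to infinity. Exchanging $x$ and $x'$ shows that $U=-U$. Let $V$ be the linear span of $U$.

Consider a polygonal path from $0$ whose edges have directions in $U$. Replace each edge, of length $a$ and direction $u$, by $\lfloor a/|\Delta|\rfloor$ repetitions of a step of high order whose direction is close to $u$. The resulting sets \eqref{chain} converge to the path, which therefore belongs to $\cS$. Every continuum in $V$ that contains $0$ is a limit of such paths, so it belongs to $\cS\subset\KK$. By Lemma \ref{lem zero one}, every continuum in a translate of $V$ is traced.

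It remains to show that $\dim V\ge r$. By the definition of $U$ and the compactness of the unit sphere, for all large $n$ every step of order $n$ satisfies
\[
\operatorname{dist}(\Delta,V)\le\frac{|\Delta|}{4M}\le M^{-n-1}.
\]
Take such an $n$ and a word $w$ of length $n$ with $K_w\ne\emptyset$. The images of the $w$-points under $\psi_w^{-1}$ then lie within $1/M$ of a single translate of $V$.

By (P2), any $y\in K_w$ lies in $\psi_z([0,1]^d)$ for some $z\in A_w$. A $wz$-point is a $w$-point, and its image under $\psi_w^{-1}$ lies in $\psi_z(B)$, hence within $3/M$ of $y$. So all of $K_w$ is within $4/M$ of a translate of $V$. If $\dim V\le r-1$, this contradicts (c). Hence $\dim V\ge r$, and any $r$-dimensional subspace of $V$ has the required property.
\end{proof}

\section{Proofs of the results for particular models}\label{sec models}

We first show that $r\ge2$ for GFP models. If $G=J$ a.s., then $F=\IR^d$ and there is nothing to prove, so we exclude this case.

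\begin{lemma}\label{lem segments}
In a GFP model with $\IE|G|<N^d$, the set $F$ a.s.\ contains no line segment.
\end{lemma}

\begin{proof}
A given child of a cube fails to be selected with probability $q=1-\IE|G|/N^d>0$. Let $h=2^d$, fix $n$, and put $\eta=N^{-n-h}/3$. The box $x+[-\eta,\eta]^d$ meets at most $h$ cubes of level $n+h$, say $Q_1,\dots,Q_j$. Let $E_x$ be the event that, for each $i\le j$, the ancestor of $Q_i$ at level $n+i$ is not selected by its parent. These parents have different levels, so $\IP(E_x)\ge q^h$. On $E_x$ the box does not meet $F$. The events $E_x$ are independent for points at mutual distance greater than $4N^{-n}$.

A segment of length at least $\delta$ in $[-R,R]^d$ is within Hausdorff distance $\eta$ of a segment with endpoints in $\eta\IZ^d$. There are $O(N^{2dn})$ such grid segments. For large $n$, each contains at least $\delta N^n/10$ points at mutual distance greater than $4N^{-n}$. If $F$ contains the original segment, then $E_x$ fails at all these points. The probability that this happens for some grid segment is at most $O(N^{2dn})(1-q^h)^{\delta N^n/10}$, which tends to $0$.
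\end{proof}

\subsection{Proof of Theorem \ref{thm plane}}

\begin{proof}[Proof of Theorem \ref{thm plane}]
The absence of segments means that $r=2$, so every continuum is traced by Theorem \ref{thm main}. For GFP models, segments are excluded by Lemma \ref{lem segments}.

For an integer $t$, the frame $[-2t,2t]^2\setminus(-t,t)^2$ is the union of four rectangles with sides $4t$ and $t$. Call the frame \emph{good} if each rectangle contains a continuum of $F$ joining its short sides. Since segments are traced, the frame is good with probability tending to $1$.

Recall that two continua that cross a rectangle in different directions must meet. So the four crossings of a good frame lie in one component of $F$. An unbounded component that meets $[-t,t]^2$ contains a continuum crossing one of the four rectangles in the short direction, so it is that same component. Almost surely the frame is good for arbitrarily large $t$. Hence there is at most one unbounded component.

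For existence, call $v\in\IZ^2$ open if the frame translated by $tv$ is good. The crossings belonging to neighbouring open sites meet. The range of dependence of this site process is bounded uniformly in $t$, and its density tends to $1$. By \cite{LSS}, for large $t$ it dominates supercritical Bernoulli site percolation. So $F$ a.s.\ has an unbounded component.
\end{proof}

\subsection{Proof of Theorem \ref{thm MFP}}

\begin{proof}[Proof of Theorem \ref{thm MFP}]
By monotonicity we may take $p=\pt$. By \cite[Corollary 2.6]{BC10} Theorem \ref{thm main} applies, and $r\ge2$ by Lemma \ref{lem segments}. Let $V$ be a two-dimensional subspace of the subspace given by that theorem.

Let $K\subset(0,1)^d$ be traced, and let $\varepsilon$ be smaller than the distance from $K$ to the boundary of the cube. By (F2), for large $m$ the set $F_m$ contains a continuum within $\varepsilon$ of $K$ with positive probability. Consider the event that every cube of level less than $m$ in $[0,1]^d$ selects all its children. It has positive probability and is independent of $F_m$. On this event $F_m\cap(0,1)^d\subset D$. This proves the statements about $K$.

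If $r=d$, apply the same argument to a segment of length $3$ parallel to the first axis, with midpoint at the centre of the cube. With positive probability, for every $\delta>0$ the set $D$ contains a continuum joining $\{x_1=\delta\}$ to $\{x_1=1-\delta\}$. A limit of these continua as $\delta\to0$ crosses the unit cube.
\end{proof}

\subsection{Proof of Theorem \ref{thm k}}

By Theorem \ref{thm plane} we may assume $d\ge3$. Let $\IL^d$ be the graph on $\IZ^d$ in which distinct points are adjacent if they differ by at most $1$ in every coordinate and agree in at least one. Let $\mathbb T$ be its quotient by the translation $(2d+3)e_d$. Write $p_c(\IL^d)$ and $p_c(\mathbb T)$ for the critical points of Bernoulli site percolation on these transitive graphs. We use the following published results.
\begin{itemize}
\item[(A)] $p_c(\IL^d)<p_c(\mathbb T)$. This is the theorem of Martineau and Severo \cite[Corollary 2.2]{MS} on quotients by free group actions, in the site version indicated in their paper.
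\item[(B)] For $p<p_c(\mathbb T)$, the size of the open cluster of a vertex of $\mathbb T$ has an exponential tail \cite{AV}.
\item[(C)] The least $k$ for which the $k$-model crosses the unit cube with positive probability is $(p_c(\IL^d)+o(1))N^d$ as $N\to\infty$ \cite[Theorem 1.1]{BBCJM}.
\item[(D)] Let $p_1<p_2$ and let $N$ be large. For $k\le p_1N^d$, the limit set of the $k$-model is stochastically dominated by that of MFP with parameter $p_2$, conditioned on an event of positive probability \cite[Section 3.1]{BBCJM}. That section assumes $p_2<p_c(\IL^d)$, but the construction of the coupling does not use this.
\end{itemize}

\begin{lemma}\label{lem sections}
For MFP with $p<p_c(\mathbb T)$ and any $N$, a.s.\ no hyperplane contains a nondegenerate continuum of $D$.
\end{lemma}

\begin{proof}
Suppose that $K\subset D$ is a continuum of diameter at least $\delta$ in a hyperplane. By symmetry we may assume that the hyperplane is $\{x_d=a\cdot x'+b\}$, where $x'=(x_1,\dots,x_{d-1})$, $|a|\le1$ and $|b|\le d$.

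Identify the level-$n$ cube $\varphi_{n,z}([0,1]^d)$ with $z$, and call it open if its parent selects it. This is Bernoulli site percolation with parameter $p$. Almost surely $D$ contains no vertex of any cube. Two level-$n$ cubes that share a point other than a vertex are adjacent in $\IL^d$. So the open cubes in $[0,1]^d$ that meet $K$, which cover $K$, form a connected subset of $\IL^d$ with at least $\delta N^n$ elements.

Round $b$ and the entries of $a$ towards zero to multiples of $N^{-n}/d$, obtaining $\tilde b$ and $\tilde a$. All these cubes then lie in
\[
\Sigma=\{z\in\IZ^d:|z_d-\tilde a\cdot z'-N^n\tilde b|\le d+1\}.
\]
The set $\Sigma$ meets each line parallel to $e_d$ in at most $2d+3$ consecutive sites. Hence the quotient map embeds it in $\mathbb T$ as a subgraph. There are $O(N^{dn})$ possible sets $\Sigma$, and $N^{dn}$ possible starting sites. By (B), the probability that such a $K$ exists is at most $O(N^{2dn})\exp(-c\delta N^n)$ for some $c>0$. This tends to $0$ as $n\to\infty$.
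\end{proof}

\begin{proof}[Proof of Theorem \ref{thm k}]
By (A), we can choose $p_c(\IL^d)<p_1<p_2<p_c(\mathbb T)$. Let $k_0$ be the least $k$ for which the $k$-model is not a.s.\ totally disconnected. By (C), $k_0\le p_1N^d$ for large $N$. By (D) and Lemma \ref{lem sections}, for large $N$ the $k_0$-model a.s.\ has no nondegenerate continuum in a hyperplane. So $r=d$ for this model, and it traces every continuum by Theorem \ref{thm main}. The $k$-model is stochastically increasing in $k$, so the same holds for all $k\ge k_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} T.~Antunovi\'c and I.~Veseli\'c, \emph{Sharpness of the phase transition and exponential decay of the subcritical cluster size for percolation on quasi-transitive graphs}, J. Stat. Phys. \textbf{130} (2008), 983--1009.

\bibitem{BBCJM} E.~I. Broman, T.~van de Brug, F.~Camia, M.~Joosten and R.~Meester, \emph{Fat fractal percolation and $k$-fractal percolation}, arXiv:1111.6834.

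\bibitem{BC08} E.~I. Broman and F.~Camia, \emph{Large-$N$ limit of crossing probabilities, discontinuity, and asymptotic behavior of threshold values in Mandelbrot's fractal percolation process}, Electron. J. Probab. \textbf{13} (2008), 980--999.

\bibitem{BC10} E.~I. Broman and F.~Camia, \emph{Universal behavior of connectivity properties in fractal percolation models}, Electron. J. Probab. \textbf{15} (2010), 1394--1414.

\bibitem{CCD} J.~T. Chayes, L.~Chayes and R.~Durrett, \emph{Connectivity properties of Mandelbrot's percolation process}, Probab. Theory Related Fields \textbf{77} (1988), 307--324.

\bibitem{DM} F.~M. Dekking and R.~W.~J. Meester, \emph{On the structure of Mandelbrot's percolation process and other random Cantor sets}, J. Stat. Phys. \textbf{58} (1990), 1109--1126.

\bibitem{Fur} H.~Furstenberg, \emph{Ergodic fractal measures and dimension conservation}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 405--422.

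\bibitem{Gray} R.~M. Gray, \emph{Entropy and Information Theory}, 2nd ed., Springer, 2011.

\bibitem{Host} B.~Host, \emph{Nombres normaux, entropie, translations}, Israel J. Math. \textbf{91} (1995), 419--428.

\bibitem{KST} L.~K\"ohler-Schindler and V.~Tassion, \emph{Crossing probabilities for planar percolation}, Duke Math. J. \textbf{172} (2023), 809--838.

\bibitem{KT} I.~Kolossv\'ary and S.~Troscheit, \emph{Recent progress on fractal percolation}, arXiv:2508.08150.

\bibitem{LLR} K.-S. Lau, J.~J. Luo and H.~Rao, \emph{Topological structure of fractal squares}, Math. Proc. Cambridge Philos. Soc. \textbf{155} (2013), 73--86.

\bibitem{LSS} T.~M. Liggett, R.~H. Schonmann and A.~M. Stacey, \emph{Domination by product measures}, Ann. Probab. \textbf{25} (1997), 71--95.

\bibitem{Man} B.~B. Mandelbrot, \emph{Intermittent turbulence in self-similar cascades: divergence of high moments and dimension of the carrier}, J. Fluid Mech. \textbf{62} (1974), 331--358.

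\bibitem{MS} S.~Martineau and F.~Severo, \emph{Strict monotonicity of percolation thresholds under covering maps}, Ann. Probab. \textbf{47} (2019), 4116--4136.

\bibitem{Nad} S.~B. Nadler, \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem{Pin} M.~S. Pinsker, \emph{Information and Information Stability of Random Variables and Processes}, Holden-Day, 1964.

\bibitem{RS} V.~A. Rokhlin and Ya.~G. Sinai, \emph{Construction and properties of invariant measurable partitions}, Dokl. Akad. Nauk SSSR \textbf{141} (1961), 1038--1041.

\end{thebibliography}

\end{document}
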